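\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ox}{\overline{x}}
\newcommand{\on}{\overline{n}}
\newcommand{\oh}{\overline{h}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Exa}[The]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short route to Differential Calculus in stratified groups]
{A short route to Differential Calculus in stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
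\maketitle
\tableofcontents

\section{Introduction}

Much of Analysis and Geometric Measure Theory in stratified groups is built on
the notion of differentiability due to P.~Pansu, \cite{Pan}, here called
P-differentiability. The corresponding $C^1$ Calculus was developed by
V.~Magnani, \cite{Mag}. He characterized continuously P-differentiable mappings
by their horizontal derivatives, proved a mean value inequality and derived
from it an implicit function theorem. The purpose of this note is to give short,
self-contained proofs of these three results, which are Theorems~1.1, 1.2
and~1.3 in the arXiv version of \cite{Mag}.

Throughout, $\G$ is a stratified group with layers $V_1,\ldots,V_\iota$ and
homogeneous distance $d$, and $\M$ is a graded group with layers
$W_1,\ldots,W_\upsilon$ and homogeneous distance $\rho$. The set
$\Omega\subset\G$ is open and $\pi_j$ is the projection onto the $j$-th layer.
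The main result is the following

\begin{The}[Characterization of continuously P-differentiable mappings]\label{char}
For a mapping $f:\Omega\lra\M$, set $F=\exp^{-1}\circ f$ and $F_j=\pi_j\circ F$.
These conditions are equivalent:
\begin{enumerate}
\item[(i)] $f$ is continuously P-differentiable;
\item[(ii)] each $F_j$ is continuously P-differentiable and, for all
$x\in\Omega$, $h\in\G$ and $j=2,\ldots,\upsilon$,
\begin{align}
\pi_1\circ df(x)&=dF_1(x),\label{eq1}\\
dF_j(x)(h)&=\sum_{n=2}^\upsilon\frac{(-1)^n}{n!}\,
\pi_j\big([F(x),dF(x)(h)]_{n-1}\big);\label{eqj}
\end{align}
\item[(iii)] $f$ is a continuously h-differentiable contact mapping.
\end{enumerate}
\end{The}

The substance of the theorem is that (iii) implies (i). For mappings of class
$C^1$ in the classical sense, see B.~Warhurst, \cite{War}. The closest earlier
work is the elementary proof of S.~Zimmerman, \cite{Zim}, stated for stratified
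targets and for $F_1$ of class $C^1$ in the classical sense. Both \cite{Mag} and
\cite{Zim} join nearby points by a broken horizontal line and proceed in three
stages. First, the image of each segment is compared with its tangent line, by
an induction over the layers that uses the explicit form of the group law.
Second, the estimates for the segments are combined, by means of bounds on
conjugations and on long products. Third, an argument of Pansu is invoked to
recognize the limit as a homomorphism.

We keep the broken lines and dispense with all three stages. The image of the
{\em whole} broken line is compared with a single broken line of $\M$, obtained
by freezing the horizontal differential at the initial point. After a dilation,
this takes one application of the product rule, see Lemma~\ref{curves}. The
limit is then a homomorphism simply because broken lines can be concatenated.

The same estimate is already the mean value inequality. Call $\lambda>0$
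{\em admissible} if any $x,y\in\G$ are joined by a broken horizontal line of
length at most $\lambda\,d(x,y)$. Such numbers exist by Lemma~\ref{words}, and
the constant $N\,c(\G,d)$ of \cite{Mag} is admissible by its definition.

\begin{The}[Mean Value Inequality]\label{mvi}
Let $f:\Omega\lra\M$ be continuously P-differentiable and let $\lambda$ be
admissible. Suppose that the open sets $\Omega_1,\Omega_2$ satisfy
\[
\{z\in\G\mid d(z,\Omega_1)\leq\lambda\diam\Omega_1\}\subset\Omega_2\Subset\Omega .
\]
Denote by $M$ the maximum of $\|dF_1\|$ and by $\omega$ the modulus of
continuity of $dF_1$, both on $\overline\Omega_2$. Then, for distinct
$x,y\in\overline\Omega_1$,
\begin{equation}\label{eqmvi}
\frac{\rho\big(f(x)^{-1}f(y),Df(x)(x^{-1}y)\big)}{d(x,y)}
\leq C_0\,\lambda\,M^{1-1/\upsilon}\,\omega\big(\lambda\,d(x,y)\big)^{1/\upsilon},
\end{equation}
where $C_0$ depends only on $\M$, its distance and its norm.
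\end{The}

Since $\omega\leq2M$, the inequality persists with any smaller positive
exponent, at the cost of changing the constant. The arXiv version of \cite{Mag}
states it with exponent $1/\iota^2$. There the step of the target should be
read in place of $\iota$, as Example~\ref{sharp} shows. The exponent in
\cite{Zim} is $1/\upsilon^{k}$, where $k$ is the number of segments. We obtain
$1/\upsilon$ because a root is extracted only once.

We come to level sets. For a subgroup $H$ we write $D^H_{a,s}$ for the closed
ball of $H$ with center $a$ and radius $s$.

\begin{The}[Implicit Function Theorem]\label{ift}
Let $f:\Omega\lra\M$ be continuously P-differentiable and suppose that
$Df(\ox)$ is an h-epimorphism at some $\ox\in\Omega$. Let $H$ be complementary
to $N=\ker Df(\ox)$ and write $\ox=\on\,\oh$ with $\on\in N$, $\oh\in H$. Then
for suitable $r,s>0$ we have $D^N_{\on,r}D^H_{\oh,s}\subset\Omega$, and exactly
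one mapping $\ph:D^N_{\on,r}\lra D^H_{\oh,s}$ satisfies
\begin{equation}\label{graph}
f^{-1}\big(f(\ox)\big)\cap D^N_{\on,r}D^H_{\oh,s}=\{n\,\ph(n)\mid n\in D^N_{\on,r}\}.
\end{equation}
For all $n,n'\in D^N_{\on,r}$ and some constant $C$, this mapping satisfies
\begin{equation}\label{lip}
d\big(\ph(n),\ph(n')\big)\leq d\big(\ph(n')^{-1}n^{-1}n'\ph(n')\big)
\leq C\,\|n-n'\|^{1/\iota}.
\end{equation}
\end{The}

The proof in \cite{Mag} relies on the topological degree, the contraction
principle being obstructed by noncommutativity. A shorter proof is due to
A.~Julia, S.~Nicolussi Golo and D.~Vittone, \cite[Lemma~2.10]{JNGV}. It quotes
the mean value inequality and uses invariance of domain. We follow \cite{JNGV}
in working only with strict differentiability, but we replace the topological
argument by a geometric series. Newton's iteration does not need a contraction:
it suffices that each step halves the error, see Lemma~\ref{newton}.

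The ingredients are classical, and our contribution is their combination.
Broken lines go back to \cite{FS} and \cite{Pan}, and the resulting product
formula for the P-differential is written out in \cite{Zim}. Recognizing a
blow-up as a homomorphism from its constant horizontal derivatives is also the
strategy of \cite[Appendix~A]{KMX}, for Sobolev mappings. The identity behind
Lemma~\ref{curves} is the variations formula of Control Theory, \cite{AS}.
Estimates of this kind are a standard tool for tangent and asymptotic cones, see
\cite[Section~4]{LNT}. The iteration is that of the Lyusternik--Graves theorem,
\cite{Gra}. Related results on Carnot manifolds are in \cite{Vod} and
\cite{Koz}, whose methods we do not attempt to compare with ours.

The note is organized as follows. Section~\ref{prel} fixes the terminology and
Section~\ref{lemmata} contains three lemmata. Theorem~\ref{char} is proved in
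Section~\ref{secchar}, using only the first two. Section~\ref{secmvi} treats
Theorem~\ref{mvi} and the inverse mapping theorem, and Section~\ref{secift}
treats Theorem~\ref{ift}.

\section{Preliminaries and definitions}\label{prel}

A connected, simply connected Lie group $\M$ is {\em graded} if its algebra
splits as $\cM=W_1\oplus\cdots\oplus W_\upsilon$ with $[W_i,W_j]\subset W_{i+j}$.
It is {\em stratified} if, in addition, the first layer generates the algebra.
We identify each group with its algebra through $\exp$ and fix a Euclidean norm
$\|\cdot\|$ on it. Thus the unit element $e$ is the origin, $f$ is identified
with $F$, and $\tau\mapsto\tau X$ is a one-parameter subgroup for every $X$.

The dilation $\delta_t$ is the automorphism that multiplies the $j$-th layer by
$t^j$. A {\em homogeneous distance} $\rho$ is continuous, left invariant and
satisfies $\rho(\delta_ty,\delta_tz)=t\rho(y,z)$. We put $\rho(z)=\rho(z,e)$.
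By homogeneity, $\rho(z)$ is comparable to $\sum_j\|\pi_jz\|^{1/j}$. Since the
group law is smooth, on each compact set we get the familiar bounds
\begin{equation}\label{norms}
C^{-1}\|y-z\|\leq\rho(y,z)\leq C\,\|y-z\|^{1/\upsilon}.
\end{equation}
The same holds for $d$, with $\iota$ in place of $\upsilon$. Closed balls are
compact and are denoted by $D_{x,r}$.

Set $[Z,Y]_k=(\mathrm{ad}\,Z)^kY$. The formula for the differential of $\exp$,
\cite[Theorem~2.14.3]{Var}, says that the differential at $Z$ of the left
translation $z\mapsto Z^{-1}z$ is the invertible linear mapping
\begin{equation}\label{E}
E(Z)\,Y=Y-\sum_{n=2}^\upsilon\frac{(-1)^n}{n!}\,[Z,Y]_{n-1}.
\end{equation}
The {\em velocity} at time $t$ of a curve $\Gamma$ in $\M$ is the derivative of
$\tau\mapsto\Gamma(t)^{-1}\Gamma(t+\tau)$ at $\tau=0$. It is an element of $\cM$.

\subsection{h-homomorphisms and notions of differentiability}

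An {\em h-homomorphism} is a continuous group homomorphism commuting with
dilations. Under our identification it is linear, preserves the layers and is
Lipschitz for the homogeneous distances. It is an {\em h-epimorphism} if some
h-homomorphism is a right inverse of it. Two connected Lie subgroups $N,H$ of
$\G$, both invariant under dilations, are {\em complementary} if $NH=\G$ and
$N\cap H=\{e\}$.

\begin{Def}[P-differentiability]
A mapping $f:\Omega\lra\M$ is {\em P-differentiable} at $x$ if
\[
\rho\big(f(x)^{-1}f(xh),L(h)\big)=o\big(d(h)\big)\qquad\text{as }h\to e
\]
for some h-homomorphism $L$, denoted by $Df(x)$ or $df(x)$. It is
{\em continuously} P-differentiable if this holds at every point and the linear
mapping $df(x)$ depends continuously on $x$. For vector-valued mappings, such as
$F$ and $F_j$, the target is regarded as a commutative group with one layer.
\end{Def}

\begin{Def}[Horizontal differentiability]
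We call $f$ {\em h-differentiable} at $x$ if $V_1\ni X\mapsto f(x)^{-1}f(xX)$ is
differentiable at the origin, and we denote its differential by $A_x:V_1\lra\cM$.
The mapping $f$ is {\em continuously} h-differentiable if $A_x$ exists at every
point and is continuous in $x$. It is {\em contact} if $A_x(V_1)\subset W_1$ for
all $x$.
\end{Def}

A linear mapping $A$ on $V_1$ is given the norm
$\|A\|=\max\{\|AX\|\mid d(X)=1\}$. We use the same norm for $dF_1(x)$, which
vanishes on the higher layers.

\section{Technical lemmata}\label{lemmata}

A {\em word} is a finite sequence $w=(X_1,\ldots,X_k)$ in the first layer of a
graded group. We write $[w]=X_1\cdots X_k$ for its product in the group. The
{\em broken line} of $w$ issuing from $x$ is the curve $c:[0,k]\lra\G$,
\[
c(i-1+\tau)=x\,X_1\cdots X_{i-1}\,(\tau X_i),\qquad 0\leq\tau\leq1 .
\]
Its length is $|w|=\sum_i d(X_i)$. It ends at $x[w]$, stays in $D_{x,|w|}$ and
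has velocity $X_i$ on $[i-1,i]$. Linear mappings act on words letter by letter.
In particular $[tw]=\delta_t[w]$ for $t>0$.

The first lemma is contained in \cite[Lemma~1.40]{FS} and is also the starting
point of \cite{Mag} and \cite{Zim}. We recall a proof for completeness.

\begin{Lem}\label{words}
There is $\lambda>0$ such that each $h\in\G$ equals $[w]$ for some word with
$|w|\leq\lambda\,d(h)$.
\end{Lem}
\begin{proof}
Let $S=V_1\cap D_{e,1}$ and $U_j=V_j\oplus\cdots\oplus V_\iota$. Modulo
$U_{j+1}$, the product in $U_j$ is the sum, and a group commutator of $j$
elements of $V_1$ is the corresponding Lie bracket. These brackets span $V_j$.
By descending induction, the subgroup $\bigcup_kS^k$ contains each $U_j$, so it
is $\G$. By Baire's theorem, one of the compact sets $S^k$ has an interior
point. Then $S^{2k}$ contains a ball $D_{e,\ep}$, and by dilation
$\lambda=2k/\ep$ works.
\end{proof}

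\begin{Lem}\label{curves}
Let $\Gamma,\Lambda:[0,T]\lra\M$ be piecewise $C^1$ curves issuing from $e$,
with velocities $u,v$ taking values in $W_1$. If $\int\|u\|\leq a$,
$\int\|v\|\leq a$ and $\int\|u-v\|\leq b$, then
\[
\rho\big(\Gamma(T),\Lambda(T)\big)\leq C_0\,a^{1-1/\upsilon}\,b^{1/\upsilon},
\]
where $C_0$ depends only on $\M$, $\rho$ and $\|\cdot\|$.
\end{Lem}
\begin{proof}
The case $a=0$ is trivial. Applying $\delta_{1/a}$ to the curves divides $u$,
$v$ and the left hand side by $a$, so we may assume $a=1$. Then both curves lie
in the closed unit ball $B$ of the left invariant Riemannian metric defined by
$\|\cdot\|$, a fixed compact set. The curve
\[
Q(t)=\Gamma(t)\,\Lambda(t)^{-1}\Lambda(T)
\]
goes from $\Lambda(T)$ to $\Gamma(T)$. By the product rule, $\dot Q(t)$ is the
image of $u(t)-v(t)$ under the differential at $e$ of
$z\mapsto\Gamma(t)\,z\,\Lambda(t)^{-1}\Lambda(T)$. These differentials are
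uniformly bounded, since $\Gamma(t),\Lambda(t),\Lambda(T)\in B$. Integrating, we
find $\|\Gamma(T)-\Lambda(T)\|\leq Cb$, and \eqref{norms} gives the claim.
\end{proof}

\begin{Lem}\label{newton}
Let $H$ be a closed subgroup of $\G$ and let $\Phi:D^H_{a,s}\lra H$ satisfy
\begin{equation}\label{half}
d\big(\Phi(h)^{-1}\Phi(h'),h^{-1}h'\big)\leq\tfrac12\,d(h,h')
\end{equation}
for all $h,h'$. Then $\Phi$ is biLipschitz and its image contains
$D^H_{\Phi(a),s/2}$.
\end{Lem}
\begin{proof}
By the triangle inequality, $d(\Phi(h),\Phi(h'))$ lies between $\frac12d(h,h')$
and $\frac32d(h,h')$. Given $m\in D^H_{\Phi(a),s/2}$, we replace $\Phi$ by
$m^{-1}\Phi$. So we assume $d(\Phi(a))\leq s/2$ and look for a point mapped to
$e$. Set
\[
h_0=a,\qquad h_{k+1}=h_k\,\Phi(h_k)^{-1}.
\]
Then $d(h_k,h_{k+1})=d(\Phi(h_k))$. As long as these points lie in the ball,
\eqref{half} and left invariance give
\[
d\big(\Phi(h_{k+1})\big)
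=d\big(\Phi(h_k)^{-1}\Phi(h_{k+1}),h_k^{-1}h_{k+1}\big)
\leq\tfrac12\,d\big(\Phi(h_k)\big).
\]
By induction, $d(a,h_k)\leq(1-2^{-k})s$ and $d(\Phi(h_k))\leq2^{-k-1}s$. Thus
$(h_k)$ is a well defined Cauchy sequence in $D^H_{a,s}$, and $\Phi$ maps its
limit to $e$.
\end{proof}

\section{Characterization of P-differentiable mappings}\label{secchar}

\begin{Pro}\label{key}
Let $f:\Omega\lra\M$ be continuously h-differentiable and contact. On a compact
set $K\subset\Omega$, put $M=\max_{y\in K}\|A_y\|$ and
\[
\omega(t)=\max\{\|A_y-A_z\|\mid y,z\in K,\ d(y,z)\leq t\}.
\]
If $w$ is a word and $D_{x,|w|}\subset K$, then
\begin{equation}\label{eqkey}
\rho\big(f(x)^{-1}f(x[w]),[A_xw]\big)
\leq C_0\,M^{1-1/\upsilon}\,\omega(|w|)^{1/\upsilon}\,|w|.
\end{equation}
\end{Pro}
\begin{proof}
Let $c$ be the broken line of $w=(X_1,\ldots,X_k)$ issuing from $x$, and set
$\Gamma(t)=f(x)^{-1}f(c(t))$. On $[i-1,i]$ we have $c(t+\tau)=c(t)(\tau X_i)$.
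Hence $\Gamma$ is differentiable there, with continuous velocity
$u(t)=A_{c(t)}X_i\in W_1$. The broken line $\Lambda$ of $A_xw$ issuing from $e$
has velocity $v=A_xX_i$ on the same interval. Now apply Lemma~\ref{curves} with
$a=M|w|$ and $b=\omega(|w|)\,|w|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
{\bf (iii) implies (i).} Fix $x\in\Omega$ and a closed ball $K\subset\Omega$
centered at $x$. Apply \eqref{eqkey} to the word $tw$ and divide by $t$. This
gives
\[
\lim_{t\to0^+}\delta_{1/t}\Big(f(x)^{-1}f\big(x\,\delta_t[w]\big)\Big)=[A_xw].
\]
The left hand side depends on $w$ only through $[w]$. In view of
Lemma~\ref{words}, the formula
\[
L_x\big([w]\big)=[A_xw]
\]
therefore defines a mapping $L_x:\G\lra\M$. Concatenation of words shows that it
is a homomorphism, and scaling of words shows that it commutes with dilations.

Given $h\in\G$, choose $w$ with $[w]=h$ and $|w|\leq\lambda d(h)$. Then
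$\rho(L_x(h))\leq\sum_i\rho(A_xX_i)\leq CM\lambda\,d(h)$, so $L_x$ is continuous
and hence an h-homomorphism. For this word, \eqref{eqkey} yields
\begin{equation}\label{rate}
\rho\big(f(x)^{-1}f(xh),L_x(h)\big)
\leq C_0\,\lambda\,M^{1-1/\upsilon}\,\omega\big(\lambda d(h)\big)^{1/\upsilon}\,d(h),
\end{equation}
for any compact $K$ with $D_{x,\lambda d(h)}\subset K\subset\Omega$. Thus $f$ is
P-differentiable at $x$ and $Df(x)=L_x$. For each fixed $h=[w]$, the point
$L_x(h)=[A_xw]$ is continuous in $x$. So the linear mapping $L_x$ is continuous
in $x$.

\smallskip
{\bf (i) implies (ii).} By \eqref{norms} and the homogeneity of $df(x)$,
\[
f(x)^{-1}f(xh)=df(x)(h)+o\big(d(h)\big)=\pi_1\,df(x)(h)+o\big(d(h)\big),
\]
where the errors are measured in the norm. Left translation by $f(x)$ is smooth,
with differential $E(F(x))^{-1}$ at $e$. Hence
\[
F(xh)=F(x)+E\big(F(x)\big)^{-1}\pi_1\,df(x)(h)+o\big(d(h)\big).
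\]
The middle term is an h-homomorphism in $h$, because $\pi_1:\M\lra W_1$ is one.
It is also continuous in $x$. So $F$ is continuously P-differentiable, and
\[
E\big(F(x)\big)\,dF(x)=\pi_1\circ df(x).
\]
By \eqref{E}, the components of this identity are \eqref{eq1} and \eqref{eqj}.

\smallskip
{\bf (ii) implies (iii).} On $V_1$ the quantities $d(X)$ and $\|X\|$ are
comparable. Therefore $V_1\ni X\mapsto F(xX)$ is differentiable at the origin,
and by the chain rule
\[
A_x=E\big(F(x)\big)\,dF(x)|_{V_1}.
\]
This is continuous in $x$. Equations \eqref{eqj} say that $\pi_jA_x=0$ for
$j\geq2$, which is the contact property.
\end{proof}

\begin{Rem}
The last implication does not use \eqref{eq1}, so the existence of $df$ need not
be assumed in (ii). Also, continuity of the horizontal differential may
equally be read in exponential coordinates, as continuity of the differential
$B_x$ of $V_1\ni X\mapsto F(xX)$ at the origin. If $B_x$ is continuous, then
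integration along the broken lines of Lemma~\ref{words} shows that $F$ is
continuous, hence so is $A_x=E(F(x))B_x$. Conversely, (ii) gives the continuity
of $B_x$.
\end{Rem}

\section{Mean value inequality}\label{secmvi}

\begin{proof}[Proof of Theorem~\ref{mvi}]
By Theorem~\ref{char} and its proof, $f$ satisfies (iii) with
$A_x=dF_1(x)|_{V_1}$. For $x,y\in\overline\Omega_1$, the ball
$D_{x,\lambda d(x,y)}$ lies in $\Omega_2$. So \eqref{eqmvi} is \eqref{rate}
with $h=x^{-1}y$ and $K=\overline\Omega_2$.
\end{proof}

\begin{Exa}\label{sharp}
Let $\G=\R$ and let $\M$ be the Heisenberg group, with $[X,Y]=Z$. The curve
$f(t)=tX+t^2Y+t^3Z/6$ has velocity $X+2tY$. So it is contact, and $\omega(t)$ is
comparable to $t$ for small $t$. We have
\[
\big(Df(0)(t)\big)^{-1}f(t)=t^2Y-t^3Z/3 .
\]
For $x=0$ and small $y=t>0$, the left hand side of \eqref{eqmvi} is then
comparable to $t^{1/2}$. Here the exponent $1/\upsilon=1/2$ cannot be increased,
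although $\iota=1$.
\end{Exa}

The next statement is the strict differentiability of
\cite[Section~2]{JNGV}. It is all that we use in the sequel.

\begin{Cor}\label{strict}
Let $f:\Omega\lra\M$ be continuously P-differentiable and let $\ep>0$. Each
$\ox\in\Omega$ has an open neighbourhood $U$ such that
\[
\rho\big(f(x)^{-1}f(y),Df(\ox)(x^{-1}y)\big)\leq\ep\,d(x,y)
\qquad\text{for all }x,y\in U.
\]
\end{Cor}
\begin{proof}
For small $U$, Theorem~\ref{mvi} gives this with $Df(x)$ and $\ep/2$ in place of
$Df(\ox)$ and $\ep$. By continuity of $Df$, we may also arrange that
$\rho(Df(x)(h),Df(\ox)(h))\leq\ep\,d(h)/2$ for $x\in U$ and $d(h)=1$. The last
bound extends to all $h$ by homogeneity.
\end{proof}

\subsection{Inverse mapping theorem}

\begin{The}
Let $f:\Omega\lra\M$ be continuously P-differentiable, with $Df(\ox)$
invertible. Then $f$ is a biLipschitz mapping from an open neighbourhood $U$ of
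$\ox$ onto an open set. Its inverse has P-differential $Df(x)^{-1}$ at $f(x)$,
for every $x\in U$.
\end{The}
\begin{proof}
By Corollary~\ref{strict}, $Df(\ox)^{-1}\circ f$ satisfies \eqref{half} on an
open ball $U$ centered at $\ox$, on which we may take $Df$ invertible. So
$f|_U$ is biLipschitz, and it is open by Lemma~\ref{newton} with $H=\G$.
Finally, as $y\to x$ in $U$,
\[
d\Big(x^{-1}y,\;Df(x)^{-1}\big(f(x)^{-1}f(y)\big)\Big)=o\big(d(x,y)\big)
=o\big(\rho(f(x),f(y))\big).\qedhere
\]
\end{proof}

\section{Implicit Function Theorem}\label{secift}

\begin{proof}[Proof of Theorem~\ref{ift}]
Since $H$ is complementary to the kernel of the surjection $Df(\ox)$, the
restriction of $Df(\ox)$ to $H$ is a bijection onto $\M$. Its inverse
$T:\M\lra H$ is an h-homomorphism, hence Lipschitz. Set
\[
g(x)=T\big(f(\ox)^{-1}f(x)\big),\qquad p=T\circ Df(\ox).
\]
The level set of $f$ through $\ox$ is $g^{-1}(e)$, and $p$ is the homomorphism
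with $p(nh)=h$ for $n\in N$, $h\in H$. By Corollary~\ref{strict}, on some
neighbourhood $U\subset\Omega$ of $\ox$ we have
\begin{equation}\label{gp}
d\big(g(x)^{-1}g(y),p(x^{-1}y)\big)\leq\tfrac12\,d(x,y).
\end{equation}

{\bf Step 1}: {\em Existence and uniqueness.}
Take $r,s>0$ with $D^N_{\on,r}D^H_{\oh,s}\subset U$. Since $g$ is continuous and
$g(\on\,\oh)=e$, we can decrease $r$ so that $d(g(n\oh))\leq s/2$ for all
$n\in D^N_{\on,r}$. For such an $n$, inequality \eqref{gp} with $x=nh$ and
$y=nh'$ says that $\Phi(h)=g(nh)$ satisfies \eqref{half} on $D^H_{\oh,s}$. By
Lemma~\ref{newton}, exactly one $h=\ph(n)$ in this ball solves $g(nh)=e$. This
proves \eqref{graph} and the uniqueness of $\ph$.

\smallskip
{\bf Step 2}: {\em Regularity.}
Let $h=\ph(n)$, $h'=\ph(n')$, $x=nh$ and $y=n'h'$. Then $g(x)=g(y)=e$ and
\[
x^{-1}y=(h^{-1}h')\,(h'^{-1}n^{-1}n'h'),\qquad p(x^{-1}y)=h^{-1}h'.
\]
So \eqref{gp} and the triangle inequality give
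\[
2\,d(h,h')\leq d(x,y)\leq d(h,h')+d(h'^{-1}n^{-1}n'h'),
\]
which is the first inequality in \eqref{lip}. The smooth mapping
$(n,n',h')\mapsto h'^{-1}n^{-1}n'h'$ vanishes when $n=n'$. On bounded sets its
norm is therefore at most $C\|n-n'\|$, and \eqref{norms} gives the second
inequality.
\end{proof}

\end{document}
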